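\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ess}{\mathrm{ess}}
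\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Optimal Bases and Approximation of the Whole Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite-dimensional trial space for a self-adjoint operator $A$ has an orthonormal basis which diagonalises the forms $\Vert(A-\lambda)\phi\Vert^2$ up to an absolute constant, for all real $\lambda$ at once. The basis is computed from the matrices of the second order spectrum. It yields a projection method which does not pollute, captures the whole spectrum with the correct multiplicities, and converges at the optimal rate at every point. For normal operators such a basis need not exist, and we show that a random eigenvalue problem recovers the whole spectrum at the optimal rate.
\end{abstract}

\section{Introduction}

Except in Section 6, $A$ denotes a self-adjoint operator, bounded or not, on a Hilbert space $\cH$, and $E$ is its spectral measure. A trial space is a subspace $\cL\subset\Dom(A)$ of finite dimension $d$, with orthogonal projection $P$. We write $(\cL_n)\in\Lambda(A)$ if each vector in $\Dom(A)$ is the limit, in the graph norm, of a sequence $\psi_n\in\cL_n$. For sets $\Sigma_n\subset\C$, the set $\lim\Sigma_n$ consists of the limits of convergent sequences $z_n\in\Sigma_n$. All methods below see $A$ only through the operators $H$ and $B$ on $\cL$ given by
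\[
H=PA|_\cL,\qquad \langle B\phi,\psi\rangle=\langle A\phi,A\psi\rangle\quad(\phi,\psi\in\cL).
\]

The finite-section method diagonalises $H$, and so returns a full orthonormal system of approximate eigenvectors. However, its eigenvalues can converge to any point in a gap of the essential spectrum \cite{lesh}. Its eigenvectors can also be poor when $\cL$ contains a very good one, as in the following example from \cite{shao}.

\begin{example}\label{ex1}
Let $Ae_k=ke_k$ for $k=-1,0,1$, and let $\cL$ be spanned by
\[
u=\sqrt{1-\varepsilon^2}\,e_0+\varepsilon(e_1+e_{-1})/\sqrt2\quad\text{and}\quad v=(e_1-e_{-1})/\sqrt2.
\]
Then $\Vert Au\Vert=\varepsilon$, but the eigenvectors of $H$ are $(u\pm v)/\sqrt2$ for every $\varepsilon\in(0,1)$.
\end{example}

Davies \cite{da} introduced the second order spectrum $\Spec_2(A,\cL)$, the set of zeros of $\det(B-2zH+z^2)$. It does not pollute, because $[\Re z-|\Im z|,\Re z+|\Im z|]$ meets $\sigma(A)$ for each of its points $z$ \cite{shar,lesh}. It converges to the discrete spectrum \cite{bo,bost}, and Strauss \cite{str} found the optimal rates for eigenvalues and eigenspaces. Whether it captures the whole spectrum was asked in \cite{shar} and answered negatively in \cite{shar2}: the spectrum can be an interval while the second order spectra shrink to a point.

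The information contained in $H$ and $B$ is measured by the singular values
\[
s_1(\lambda)\le s_2(\lambda)\le\dots\le s_d(\lambda)\qquad\text{of}\qquad(A-\lambda)|_\cL:\cL\to\cH .
\]
The intervals $[\lambda-s_k(\lambda),\lambda+s_k(\lambda)]$ are Lehmann's optimal enclosures \cite{leh}. Searching for small values of $s_1$ gives pollution-free approximations of the whole spectrum \cite{dapl,han,crh}, and the corresponding singular vectors are the refined Ritz vectors \cite{jia}. These procedures treat one $\lambda$ at a time, and vectors belonging to different $\lambda$ need not be orthogonal or even independent. We ask whether a single orthonormal basis can be as good as all of these singular value decompositions together.

For a unit vector $\phi\in\Dom(A)$ put $\mu=\langle A\phi,\phi\rangle$ and $z(\phi)=\mu+i\Vert(A-\mu)\phi\Vert$. Then $\Spec_2(A,\Span\{\phi\})=\{z(\phi),\overline{z(\phi)}\}$, and
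\begin{equation}\label{point}
\Vert(A-\lambda)\phi\Vert=|z(\phi)-\lambda|\quad\text{for all}\quad\lambda\in\R.
\end{equation}

\begin{definition}\label{def}
Let $\phi_1,\dots,\phi_d$ be an orthonormal basis of $\cL$, and set $z_j=z(\phi_j)$. The basis is called $C$-optimal if, for all $\lambda\in\R$ and $a_1,\dots,a_d\in\C$,
\begin{equation}\label{opt}
C^{-2}\sum_j|z_j-\lambda|^2|a_j|^2\le\Big\Vert(A-\lambda)\sum_ja_j\phi_j\Big\Vert^2\le C^2\sum_j|z_j-\lambda|^2|a_j|^2.
\end{equation}
\end{definition}

Our main result is Theorem \ref{main}: \emph{there is an absolute constant $C$ such that every trial space of every self-adjoint operator has a $C$-optimal basis.} Like the eigenbasis of $H$, this basis is obtained in $\mathcal{O}(d^3)$ operations, and no shift, grid or information about $\sigma(A)$ is needed. The points $z_1,\dots,z_d$ have the enclosure property of the second order spectrum. In addition, the $k$th nearest of them to $\lambda\in\R$ lies at a distance comparable to $s_k(\lambda)$, for every $\lambda$ and every $k$. Hence they recover the whole spectrum with multiplicities, and the basis recovers the spectral measure, for every $(\cL_n)\in\Lambda(A)$. At isolated eigenvalues the rates of \cite{str} hold with constants that depend on nothing but the eigenvalue and its distance to the rest of the spectrum. The constant $C$ comes from a compactness argument, so we have no numerical value for it, and we do not discuss rounding errors.

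Section 2 contains a constructive form of Lin's theorem on almost commuting matrices. Section 3 contains the key step, which writes the forms $\Vert(A-\lambda)\phi\Vert^2$ exactly in terms of two Hermitian matrices whose commutator has norm at most one. In Section 4 we apply the first result to this pair at every scale, prove Theorem \ref{main}, and deduce the limit set and the convergence rates. Enclosures are treated in Section 5.

Section 6 concerns normal operators. For these, the results of \cite{str} apply only to eigenvalues lying outside a hull $\mathcal{Q}(\sigma_{\ess}(A))$ of the essential spectrum. We show that Theorem \ref{main} fails for normal operators. We then consider the randomised Rayleigh--Ritz values, which Shao \cite{shao} analysed near a simple eigenvalue. Theorem \ref{random} shows that they approximate every point of the spectrum of every normal operator at the rate $s_1(\lambda)$, with absolute constants.

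\section{Commutator Preliminaries}

We write $\one(\cdot)$ for spectral projections, and $\Im M=(M-M^*)/2i$. Two standard estimates will be used (see \cite[Section VII.2]{bha} and \cite[Section 2]{ks}). First, if $M_1\ge b+g$ and $M_2\le b$ are Hermitian and $g>0$, then
\begin{equation}\label{syl}
\Vert W\Vert\le g^{-1}\Vert M_1W-WM_2\Vert\quad\text{for all }W.
\end{equation}
For a Hermitian $M$ this gives
\begin{equation}\label{gap}
\Vert\one(M\ge b+g)\,X\,\one(M\le b)\Vert\le g^{-1}\Vert[M,X]\Vert.
\end{equation}
Second, if $f$ is smooth on a compact interval containing $\sigma(M)$, then $\Vert[f(M),X]\Vert\le c\Vert[M,X]\Vert$, where $c$ depends only on $f$ and the interval. We also note that $\Vert[\Pi,X]\Vert=\Vert\Pi X(I-\Pi)\Vert$ for a Hermitian $X$ and an orthogonal projection $\Pi$.

The existence statement in the next lemma can be deduced from the sharp form of Lin's theorem \cite{lin} due to Kachkovskiy and Safarov \cite{ks}. The formulation in terms of a projection goes back to Davidson \cite{dav}. We give a proof because we need a construction of bounded length. Its two moves are those of Friis and R{\o}rdam \cite{fr}: make holes in the spectrum by a polar decomposition, then cut between the holes.

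\begin{lemma}\label{cut}
There is an absolute constant $\delta>0$ with the following property. If $X$ and $T$ are Hermitian matrices with $\Vert T\Vert\le1$ and $\Vert[X,T]\Vert\le\delta$, then there is an orthogonal projection $\Pi$ such that
\[
\one(T\ge\tfrac23)\le\Pi\le\one(T>-\tfrac23)\quad\text{and}\quad\Vert[\Pi,X]\Vert\le\delta^{-1}.
\]
It is obtained by a bounded number of sums, products, polar decompositions and spectral decompositions.
\end{lemma}

\begin{proof}
\emph{The construction.} Let $\cP_0$, $\cP_+$ and $\cP_-$ be the partitions of $\R$ into the intervals
\[
[n-\tfrac12,n+\tfrac12),\qquad[2n-\tfrac12,2n+\tfrac32),\qquad[2n+\tfrac12,2n+\tfrac52)\qquad(n\in\mathbb{Z}),
\]
respectively. For each of them set $\cP M=\sum_{\Delta\in\cP}\one(X\in\Delta)M\one(X\in\Delta)$, and call $M$ $\cP$-diagonal if $\cP M=M$. Such a matrix satisfies $\Vert[M,X]\Vert\le2\Vert M\Vert$, and we always choose its unitary polar factor to be $\cP$-diagonal. A $\cP_0$-diagonal matrix is also $\cP_\pm$-diagonal.

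Let $\mathbb{T}$ be the unit circle, and fix the following continuous functions.
\begin{itemize}
\item $\theta:\R\to[0,1]$ is $1$-periodic, equals $1$ where $|\sin\pi t|\le\frac14$, and vanishes near the half-integers.
\item $\rho(r)=\max\{\frac14-r,0\}$.
\item $\kappa:\mathbb{T}\to\mathbb{T}$ satisfies $\kappa(\zeta)=\zeta$ if $\Re\zeta\ge\frac12$, $\Re\kappa(\zeta)<\frac12$ if $\Re\zeta<\frac12$, and $\kappa(\zeta)=-1$ if $\Re\zeta\le0$.
\item $\gamma:\mathbb{T}\to[0,1]$ has $\gamma(1)=1$ and is supported in $\{\Re\zeta>0,\ |\Im\zeta|<\frac14\}$.
\item $h:\R\to[0,1]$ is smooth, equals $1$ on $[-\frac12,\frac12]$, and vanishes outside $(-\frac23,\frac23)$.
\end{itemize}
Let $\beta(\zeta)=\gamma(\zeta)$ if $\Im\zeta\ge0$, and $\beta(\zeta)=-\gamma(\zeta)$ otherwise. Using polar decompositions with unitary factors $u$, $U$ and $u_\pm$, define
\begin{gather*}
x=\sin\pi X+iT,\qquad x_0=\cP_0\big(\sin\pi X+i\theta(X)T\theta(X)\big)=u|x_0|,\\
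w=u\rho(|x_0|),\qquad y=x+w=U|y|,\qquad\cP_\pm\kappa(\pm U)=u_\pm|\cP_\pm\kappa(\pm U)|,\\
J_0=\Im U+\beta(u_+)-\beta(u_-),\qquad J=h(T)J_0h(T)+T(I-h(T)),
\end{gather*}
and set $\Pi=\one(J>0)$. The matrix $J$ acts as $T$ on the ranges of $\one(T\ge\frac23)$ and $\one(T\le-\frac23)$, so $\Pi$ lies between the stated projections.

We claim that there are absolute constants $\delta_0,c>0$ such that
\begin{equation}\label{claim}
y^*y\ge\tfrac1{25}\quad\text{and}\quad J^2\ge c\qquad\text{whenever}\qquad\Vert[X,T]\Vert\le\delta_0.
\end{equation}
Assume this for the moment. The matrices $w$ and $\beta(u_\pm)$ are diagonal for one of the partitions, so they and $x$ have commutators with $X$ bounded by an absolute constant. The same then holds for $U=y(y^*y)^{-1/2}$ and for $J$. By \eqref{claim} and \eqref{gap} it holds for $\Pi$, and the lemma follows on choosing $\delta\le\delta_0$ small enough.

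\emph{The setting for the claim.} Take any sequence of pairs $(X,T)$ whose commutators tend to zero, and perform the construction for each pair. Let $\fA$ be the $C^*$-algebra of bounded sequences of matrices of these sizes, modulo null sequences. We use the same letter for a sequence and for its class. It suffices to prove in $\fA$ that $y^*y\ge\frac1{16}$ and $J^2\ge c_0$, where $c_0>0$ depends only on the functions fixed above. Indeed, a sequence of counterexamples to \eqref{claim} with $c=c_0/2$ is then impossible.

The elements $e^{i\pi X}$ and $T$ commute in $\fA$. Thus every continuous function $f(t,s)$ on $\R\times[-1,1]$ which is $2$-periodic in $t$ defines an element $f=f(X,T)$ of $\fA$. For example, $x=\sin\pi t+is$. Let $\fB_0$ and $\fB_\pm$ be the $C^*$-subalgebras given by $\cP_0$-diagonal and $\cP_\pm$-diagonal sequences. Applying $\cP$ to a representative does not change an element of the corresponding algebra $\fB$.

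Let $g(t)\ge0$ be continuous, $2$-periodic, and zero near the end points of the intervals of $\cP$. Then
\begin{equation}\label{band}
gT=g^{1/2}Tg^{1/2}\in\fB.
\end{equation}
To see this, take a Schwartz function $m$ with integral $1$ and with Fourier transform supported in $(-\eta,\eta)$. The matrix $\int e^{i\tau X}Te^{-i\tau X}m(\tau)\,d\tau$ differs from $T$ by at most $\Vert[X,T]\Vert\int|\tau m(\tau)|\,d\tau$, so it also represents $T$. It does not connect eigenvalues of $X$ which are more than $\eta$ apart. Taking $\eta$ small gives \eqref{band}.

\emph{Step 1.} By \eqref{band}, $x_0$ is the function $\sin\pi t+i\theta(t)^2s$. It agrees with $x$ where $|\sin\pi t|\le\frac14$, and elsewhere both functions have modulus greater than $\frac14$. Therefore $\rho(|x_0|)=\rho(|x_0^*|)=\rho(|x|)=:\rho$ and $x_0\rho=x\rho$. It follows that $w=u\rho=\rho u$ and $x^*w=\rho x_0^*u=\rho|x|$, so
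\[
y^*y=(|x|+\rho)^2\ge\tfrac1{16}.
\]
Since the matrices are square, $y$ is invertible and $U=y|y|^{-1}$. Call a function $f$ admissible if it vanishes on $\{|x|\le\frac14\}$. For such $f$ we have $fw=wf=0$, whence $Uf=fU=(x/|x|)f$. This product is again admissible. Iterating, and taking adjoints, we obtain
\begin{equation}\label{phase}
\varphi(U)f=f\varphi(U)=\varphi(x/|x|)f\quad\text{for all}\quad\varphi\in C(\mathbb{T}).
\end{equation}

\emph{Step 2.} We show that $u_\pm=\kappa(\pm U)$ in $\fA$. Let $\chi(t)$ be continuous and $2$-periodic, with values in $[0,1]$, equal to $1$ on $[-\frac14,\frac54]$ and zero near $\frac32$. For $l\in\mathbb{N}$ the function $1-\chi^{1/l}$ is admissible, so $\chi^{1/l}$ commutes with $y$. Moreover $y\chi^{1/l}\in\fB_+$, by \eqref{band} and because $w\in\fB_0\subset\fB_+$. Hence the product of $\chi$ with any word of length $l$ in $y$ and $y^*$ belongs to $\fB_+$. By approximation, $(\kappa(U)+1)\chi\in\fB_+$.

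On the support of $1-\chi$ we have $\Re x<0$, so \eqref{phase} gives $(\kappa(U)+1)(1-\chi)=0$. Thus $\kappa(U)\in\fB_+$. Consequently $\cP_+\kappa(U)$ represents the unitary $\kappa(U)$, and $u_+=\kappa(U)$. For $u_-$, use $\chi(t-1)$ instead of $\chi(t)$.

\emph{Step 3.} If $\varphi\in C(\mathbb{T})$ is supported in $\{\Re\zeta>\frac12\}$, then $\varphi\circ\kappa=\varphi$, and so $\varphi(u_\pm)=\varphi(\pm U)$. Let $\psi$ be a real function of this kind which equals $1$ on the support of $\gamma$, and put $b_\pm=\pm\beta(u_\pm)$. Then
\[
b_\pm=b_\pm\psi(\pm U)=\psi(\pm U)b_\pm,\qquad b_\pm^2=\gamma(\pm U)^2,\qquad b_+b_-=b_-b_+=0.
\]
Furthermore
\[
b_\pm\Im U=\beta(u_\pm)\psi(u_\pm)\Im u_\pm=\gamma(u_\pm)|\Im u_\pm|=\gamma(\pm U)|\Im U|,
\]
and the same holds with the factors reversed. Therefore
\[
J_0^2=\big(|\Im U|+\gamma(U)+\gamma(-U)\big)^2\ge c_1>0,
\]
where $c_1$ depends only on $\gamma$.

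\emph{Step 4.} A function $f$ supported in $\{|s|\ge\frac12\}$ is admissible, and $|\Im x|/|x|\ge5^{-1/2}>\frac14$ on its support. By \eqref{phase} we have $\gamma(\pm U)f=f\gamma(\pm U)=0$. Hence $b_\pm f=fb_\pm=0$ and $J_0f=fJ_0=(s/|x|)f$. Apply this to $1-h(s)$ and to $k=s(1-h(s))$. We find that $J_0$ commutes with $h$ and $k$, and that $J_0k\ge0$. Thus
\[
J^2=(h^2J_0+k)^2\ge c_1h^4+k^2\ge c_0>0,
\]
because $h$ and $k$ have no common zero.
\end{proof}

\section{Linearisation}

In this section we assume that $\cL$ contains no eigenvector of $A$. Then
\[
Q(\lambda):=B-2\lambda H+\lambda^2
\]
is positive definite for real $\lambda$, since $\langle Q(\lambda)\phi,\phi\rangle=\Vert(A-\lambda)\phi\Vert^2$. We also have $D:=B-H^2\ge0$, since $\langle D\phi,\phi\rangle=\Vert(I-P)A\phi\Vert^2$. The following factorisation is classical (see \cite{glr}).

\begin{lemma}\label{factor}
There is an operator $Z$ on $\cL$, with spectrum in the open upper half-plane, such that $Q(\lambda)=(Z-\lambda)^*(Z-\lambda)$ for all $\lambda\in\R$.
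\end{lemma}

\begin{proof}
On $\cL\oplus\cL$ consider
\[
S=\begin{pmatrix}2H&-B\\I&0\end{pmatrix},\qquad\Gamma=\begin{pmatrix}0&I\\I&-2H\end{pmatrix},\qquad\text{so that}\quad\Gamma S=\begin{pmatrix}I&0\\0&-B\end{pmatrix}.
\]
The polynomial $\det(z-S)=\det Q(z)$ is real and has no real zeros. Hence the spectral subspace $\cM$ of $S$ for the upper half-plane has dimension $d$. Let $S_0=S|_\cM$, and let $\Gamma_0$ be the compression of $\Gamma$ to $\cM$. Since $\Gamma S$ is Hermitian, we have $\Gamma_0S_0=S_0^*\Gamma_0$. The spectra of $S_0$ and $S_0^*$ are disjoint, so $\Gamma_0=0$. The forms of $\Gamma$ and $\Gamma S$ therefore vanish on $\cM$, that is,
\[
\Re\langle u,v\rangle=\langle Hv,v\rangle\quad\text{and}\quad\Vert u\Vert^2=\langle Bv,v\rangle\quad\text{for all}\quad(u,v)\in\cM.
\]
In particular $v=0$ forces $u=0$, so $\cM=\{(Zv,v):v\in\cL\}$ for some $Z$. The two identities say that $Z+Z^*=2H$ and $Z^*Z=B$. The second component of $S(Zv,v)$ is $Zv$, so $Z$ is similar to $S_0$.
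\end{proof}

The eigenvalues of $Z$ form the upper half of $\Spec_2(A,\cL)$. They can miss the spectrum of $A$ because $Z$ can be far from normal. We therefore keep $Z$ itself, and extract from it a pair of Hermitian operators. Formula \eqref{rep} below is a matrix analogue of the representation of a one-dimensional Schr\"odinger operator through the diagonal of its Green function \cite{dh}.

\begin{theorem}\label{pair}
There are Hermitian operators $X$ and $G>0$ on $\cL$ such that $\Vert[G,X]\Vert\le1$ and, with $Y=G^{1/2}XG^{-1/2}$,
\begin{equation}\label{rep}
\Vert(A-\lambda)\phi\Vert^2=\Vert(Y-\lambda)\phi\Vert^2+\tfrac14\Vert G^{-1}\phi\Vert^2\quad\text{for all}\quad\lambda\in\R,\ \phi\in\cL.
\end{equation}
\end{theorem}

\begin{proof}
Set $G=\int_0^\infty e^{itZ}e^{-itZ^*}\,dt$. Then $G>0$, and $G$ solves the Lyapunov equation $ZG-GZ^*=iI$. Put $Y=Z-\frac i2G^{-1}$. The equation says that $YG=GY^*$, so $X=G^{-1/2}YG^{1/2}$ is Hermitian.

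Let $Z_\pm=Y\pm\frac i2G^{-1}$. Since $Y^*G^{-1}=G^{-1}Y$, the cross terms cancel in
\[
(Z_\pm-\lambda)^*(Z_\pm-\lambda)=(Y-\lambda)^*(Y-\lambda)+\tfrac14G^{-2}.
\]
As $Z_+=Z$, this proves \eqref{rep}. It also shows that $Z_-$ is a second factor of $Q$. Its spectrum lies in the open lower half-plane, because $Z_-=GZ^*G^{-1}$.

Let $W$ be either of $Z_\pm$. Comparing coefficients in $Q(\lambda)=(W-\lambda)^*(W-\lambda)$ gives $W=H+iK$ with $K=\Im W$, and $D=K^2+i[H,K]$. Hence $i(W^*K-KW)=D+K^2\ge0$, and so
\[
t\mapsto\langle Ke^{itW}\phi,e^{itW}\phi\rangle
\]
is non-increasing. For $W=Z_+$ this function tends to zero as $t\to+\infty$, so $\Im Z_+\ge0$. For $W=Z_-$ it tends to zero as $t\to-\infty$, so $\Im Z_-\le0$. Together these give $-G^{-1}\le2\Im Y\le G^{-1}$. Since $2i\,G^{1/2}(\Im Y)G^{1/2}=[G,X]$, we obtain $\Vert[G,X]\Vert\le1$.
\end{proof}

\section{The Limit Set and Convergence Rates}

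\subsection{Optimal Bases}

In the operation count below, a Schur, spectral or singular value decomposition of an $m\times m$ matrix is counted as $\mathcal{O}(m^3)$ operations, as is usual.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every self-adjoint operator $A$, every finite-dimensional subspace $\cL\subset\Dom(A)$ has a $C$-optimal basis. Such a basis is obtained from $H$ and $B$ in $\mathcal{O}(d^3)$ operations.
\end{theorem}

\begin{proof}
Let $\cL_0$ be the span of the eigenvectors of $A$ which lie in $\cL$. It is the sum of the spaces $\ker(B-H^2)\cap\ker(H-\mu)$ with $\mu\in\sigma(H)$. On $\cL_0$ an orthonormal basis of eigenvectors is $1$-optimal. Also, $(A-\lambda)\cL_0$ is orthogonal to $(A-\lambda)(\cL\ominus\cL_0)$. We may therefore assume that $\cL_0=\{0\}$, and take $X$, $G$ and $Y$ from Theorem \ref{pair}. Below, $c_1,c_2,\dots$ are absolute constants.

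\emph{Cutting at each scale.} For $k\in\mathbb{Z}$ let $R_k=\one(4^k\le G<4^{k+1})$. On the range of $R_k$, the operators $\frac{3\delta}2\,4^kR_kXR_k$ and $T=\frac13(2\cdot4^{-k}G-5)$ satisfy the hypotheses of Lemma \ref{cut}. Let $\Pi_k^0\le R_k$ be the resulting projection, and put $\Pi_k=\Pi_k^0+\one(G\ge4^{k+1})$. Then $\Pi_k$ commutes with every $R_j$, and
\[
\one(G\ge\tfrac72\,4^k)\le\Pi_k\le\one(G>\tfrac32\,4^k).
\]
We have
\[
\Pi_kX(I-\Pi_k)=\Pi_k^0X(R_k-\Pi_k^0)+\Pi_k^0X\one(G<4^k)+\one(G\ge4^{k+1})X(I-\Pi_k).
\]
The first term has norm at most $\delta^{-2}4^{-k}$ by Lemma \ref{cut}. Each of the others has norm at most $2\cdot4^{-k}$ by \eqref{gap}. Thus $\Vert[\Pi_k,X]\Vert\le c_14^{-k}$.

The $\Pi_k$ decrease, so the $F_k=\Pi_{k-1}-\Pi_k$ are mutually orthogonal projections with sum $I$. They commute with the $R_j$, and $R_j=R_j(F_j+F_{j+1})$. If $a<b$, then $F_a\le I-\Pi_a$ and $F_b\le\Pi_a$. Consequently
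\begin{equation}\label{off}
\Vert F_aXF_b\Vert\le c_14^{-\min\{a,b\}}\quad\text{for}\quad a\ne b.
\end{equation}
Define the commuting Hermitian operators
\[
X'=\sum_kF_kXF_k\quad\text{and}\quad G'=\sum_k4^kF_k.
\]
The range of $R_k$ reduces both $G$ and $G'$, and on it both have spectrum in $[4^k,4^{k+1}]$. Hence
\begin{equation}\label{GG}
\tfrac14\Vert G^{-1}\phi\Vert\le\Vert G'^{-1}\phi\Vert\le4\Vert G^{-1}\phi\Vert.
\end{equation}

\emph{Summing the errors.} We claim that
\begin{equation}\label{blocks}
\Vert R_j(Y-X')GR_k\Vert\le c_22^{-|j-k|}\quad\text{for all}\quad j,k\in\mathbb{Z}.
\end{equation}
Suppose first that $|j-k|\ge2$. Then $R_jX'R_k=0$, and \eqref{gap} gives $\Vert R_jXR_k\Vert\le\frac43\,4^{-\max\{j,k\}}$. Since $YG=G^{1/2}XG^{1/2}$, the left-hand side of \eqref{blocks} is at most
\[
2^{j+1}2^{k+1}\cdot\tfrac43\,4^{-\max\{j,k\}}=\tfrac{16}3\,2^{-|j-k|}.
\]
Now suppose that $|j-k|\le1$, and write $(Y-X')G=[G^{1/2},X]G^{1/2}+(X-X')G$. The block $W=R_j[G^{1/2},X]R_k$ solves $G^{1/2}W+WG^{1/2}=R_j[G,X]R_k$. By \eqref{syl} we have $\Vert W\Vert\le(2^j+2^k)^{-1}$, and so $\Vert WG^{1/2}\Vert\le2$. The block $R_j(X-X')R_k$ is a sum of at most four terms $R_jF_aXF_bR_k$, with $a\ne b$ and $a,b\ge k-1$. By \eqref{off} we get $\Vert R_j(X-X')GR_k\Vert\le64c_1$. This proves \eqref{blocks}.

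The norm of a block diagonal $j-k=\text{constant}$ is the largest norm of its blocks. Summing \eqref{blocks} over the diagonals gives $\Vert(Y-X')G\Vert\le3c_2$, that is,
\begin{equation}\label{rel}
\Vert(Y-X')\phi\Vert\le3c_2\Vert G^{-1}\phi\Vert\quad\text{for all}\quad\phi\in\cL.
\end{equation}

\emph{Conclusion.} Put $q_\lambda(\phi)=\Vert(X'-\lambda)\phi\Vert^2+\Vert G'^{-1}\phi\Vert^2$. From \eqref{rep}, \eqref{GG} and \eqref{rel} we obtain
\[
c_3^{-1}q_\lambda(\phi)\le\Vert(A-\lambda)\phi\Vert^2\le c_3q_\lambda(\phi)\quad\text{for all}\quad\lambda\in\R,\ \phi\in\cL.
\]
Let $\phi_1,\dots,\phi_d$ be an orthonormal basis of common eigenvectors of $X'$ and $G'$. Then $q_\lambda(\sum a_j\phi_j)=\sum|a_j|^2q_\lambda(\phi_j)$. Applying the last display to $\sum a_j\phi_j$ and to each $\phi_j$, and using \eqref{point}, we obtain \eqref{opt} with $C=c_3$.

It remains to count operations. The operator $Z$ is read from an ordered Schur form of $S$, and $G$ solves one Lyapunov equation. In an eigenbasis of $G$, Lemma \ref{cut} costs $\mathcal{O}((\rank R_k)^3)$ for each $k$, and these ranks add up to $d$. One further diagonalisation, of the blocks of $X'$, gives the basis.
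\end{proof}

By \eqref{GG} and \eqref{rel}, the normal operator $N=X'+iG'^{-1}$ satisfies $\Vert(Z-N)G\Vert\le3c_2+5$. The construction thus replaces the factor $Z$ of the second order method by a normal operator at bounded relative distance from it.

\subsection{The Limit Set}

From now on $C$ is the constant of Theorem \ref{main}, and each trial space carries a $C$-optimal basis. Let $r_1(\lambda)\le\dots\le r_d(\lambda)$ be the numbers $|z_j-\lambda|$ in increasing order. For a sequence $(\cL_n)$ we add the superscript $(n)$, and we write $\Sigma_n=\{z_j^{(n)}\}_j$. We also set
\[
t_k(\lambda)=\inf\{r\ge0:\rank E([\lambda-r,\lambda+r])\ge k\}.
\]

\begin{theorem}\label{limit}
For all $\lambda\in\R$ and $1\le k\le d$ we have $t_k(\lambda)\le s_k(\lambda)$ and
\begin{equation}\label{count}
C^{-1}s_k(\lambda)\le r_k(\lambda)\le Cs_k(\lambda).
\end{equation}
If $(\cL_n)\in\Lambda(A)$, then $s_k^{(n)}(\lambda)\to t_k(\lambda)$. Consequently
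\[
\Big(\lim_{n\to\infty}\Sigma_n\Big)\cap\R=\sigma(A),
\]
and $\lambda\in\sigma_{\ess}(A)$ if and only if $r_k^{(n)}(\lambda)\to0$ for every $k$.
\end{theorem}

\begin{proof}
The inequalities \eqref{count} follow from \eqref{opt} and the min-max principle. There is a $k$-dimensional subspace of $\cL$ on which $\Vert(A-\lambda)\phi\Vert\le s_k(\lambda)\Vert\phi\Vert$. The projection $E([\lambda-s_k(\lambda),\lambda+s_k(\lambda)])$ is injective on this subspace, so $t_k(\lambda)\le s_k(\lambda)$.

If $r>t_k(\lambda)$, choose $k$ orthonormal vectors in the range of $E([\lambda-r,\lambda+r])$, and approximate them in the graph norm from $\cL_n$. This gives $\limsup s_k^{(n)}(\lambda)\le r$. Finally, $t_1(\lambda)=\dist(\lambda,\sigma(A))$, and $\lambda\in\sigma_{\ess}(A)$ precisely when all the $t_k(\lambda)$ vanish.
\end{proof}

The basis vectors converge as well, even when the spectrum is continuous.

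\begin{theorem}\label{calculus}
Let $(\cL_n)\in\Lambda(A)$, and let $f$ be a bounded Lipschitz function on $\C$. Then
\[
\sum_jf\big(z_j^{(n)}\big)\big\langle\psi,\phi_j^{(n)}\big\rangle\phi_j^{(n)}\to f(A)\psi\quad\text{for all}\quad\psi\in\cH.
\]
In particular, the measures $\sum_j|\langle\psi,\phi_j^{(n)}\rangle|^2\delta_{z_j^{(n)}}$ converge weakly to $\langle E(\cdot)\psi,\psi\rangle$.
\end{theorem}

\begin{proof}
Denote the sum by $f_n\psi$, and let $L$ be the Lipschitz constant of $f$. Since $\Vert f_n\Vert\le\sup|f|$, we may assume that $\psi=E([-R,R])\psi$ for some $R$. Divide $[-R,R]$ into $m$ equal intervals with centres $\lambda_l$, and let $\psi=\sum_l\psi_l$ be the corresponding orthogonal decomposition. Choose $\psi_{l,n}\in\cL_n$ with $\psi_{l,n}\to\psi_l$ in the graph norm. By \eqref{opt},
\[
\Vert(f_n-f(\lambda_l))\psi_{l,n}\Vert\le LC\Vert(A-\lambda_l)\psi_{l,n}\Vert .
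\]
It follows that
\[
\limsup_{n\to\infty}\Vert f_n\psi-f(A)\psi\Vert\le L(C+1)\frac Rm\sum_l\Vert\psi_l\Vert\le L(C+1)Rm^{-1/2}\Vert\psi\Vert.
\]
Now let $m\to\infty$.
\end{proof}

\subsection{Convergence Rates}

At every real $\lambda$, including the points of the essential spectrum, \eqref{count} gives $\dist(\lambda,\Sigma_n)\le Cs_1^{(n)}(\lambda)$. By \eqref{point}, no unit vector in $\cL_n$ gives a point closer to $\lambda$ than $s_1^{(n)}(\lambda)$, so this rate is optimal. For isolated eigenvalues we can say more. Here $\hat\delta$ denotes the gap between two subspaces.

\begin{corollary}\label{rates}
Let $\lambda\in\sigma_{\mathrm{dis}}(A)$ have multiplicity $m\le d$, and put $g=\dist(\lambda,\sigma(A)\setminus\{\lambda\})$ and $\eta=s_m(\lambda)$. If $C^2\eta<g$, then the disc $|z-\lambda|<g/C$ contains $z_j$ for exactly $m$ indices $j$. For these indices, and for the span $\cM$ of the corresponding $\phi_j$, we have
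\[
|z_j-\lambda|\le C\eta,\qquad|\Re z_j-\lambda|\le\frac{C^2\eta^2}g,\qquad\hat\delta\big(\cM,\ker(A-\lambda)\big)\le\frac{C^2\eta}g.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{limit}, $r_m(\lambda)\le C\eta<g/C$. If $m<d$, then also $r_{m+1}(\lambda)\ge t_{m+1}(\lambda)/C\ge g/C$. This proves the count and the first estimate.

Since $|t-\lambda|\le|t-\lambda|^2/g$ for $t\in\sigma(A)$, we have $|\Re z_j-\lambda|\le\Vert(A-\lambda)\phi_j\Vert^2/g$, which gives the second estimate. A unit vector $\phi\in\cM$ satisfies $\Vert(A-\lambda)\phi\Vert\le C^2\eta$ by \eqref{opt}. Its distance from $\ker(A-\lambda)$ is therefore at most $C^2\eta/g$. The two subspaces have the same finite dimension, so the third estimate follows.
\end{proof}

Let $\varepsilon$ be the largest graph-norm distance from $\cL$ of a vector in $\ker(A-\lambda)$ with unit graph norm. Projecting $\ker(A-\lambda)$ onto $\cL$ in the graph inner product shows that $\eta\le2(1+\lambda^2)\varepsilon$ whenever $\varepsilon\sqrt{1+\lambda^2}\le\frac12$. Corollary \ref{rates} therefore contains the orders $\varepsilon$, $\varepsilon^2$ and $\varepsilon$ found for self-adjoint operators in \cite{str}.

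\section{Eigenvalue Enclosures}

The following enclosures can be certified without knowing the value of $C$.

\begin{corollary}
Each interval $[\Re z_j-\Im z_j,\Re z_j+\Im z_j]$ meets $\sigma(A)$. More generally, let $\lambda\in\R$ and $1\le k\le d$. Choose $k$ indices $j$ for which $z_j$ is nearest to $\lambda$, and let $R$ be the norm of $A-\lambda$ restricted to the span of these $\phi_j$. Then
\[
\rank E([\lambda-R,\lambda+R])\ge k\qquad\text{and}\qquad s_k(\lambda)\le R\le C^2s_k(\lambda).
\]
\end{corollary}

\begin{proof}
The first assertion is \eqref{point} with $\lambda=\Re z_j$. The min-max principle gives $R\ge s_k(\lambda)$, and the bound on the rank then follows as in the proof of Theorem \ref{limit}. By \eqref{opt} and \eqref{count}, $R\le Cr_k(\lambda)\le C^2s_k(\lambda)$.
\end{proof}

Thus the coordinate subspaces of one basis reproduce all of Lehmann's enclosures, up to an absolute factor.

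\section{Normal Operators}

Now let $A$ be a normal operator, possibly unbounded, and let $\lambda$ range over $\C$. The definitions of $H$, $B$, $s_k$ and $\Lambda(A)$ are unchanged. We have $\dist(\lambda,\sigma(A))\le s_1(\lambda)$, and $s_1$ is Lipschitz with constant one. Theorem \ref{main} has no analogue in this setting.

\begin{example}\label{ex2}
Let $\Theta=\{a+ib:a,b\in\{1,\dots,n\}\}$ with $n\ge2$. Let $A$ be multiplication by $z$ on $\ell_2(\Theta)$, and let $\cL$ consist of the vectors whose entries sum to zero, so that $d=n^2-1$. For $\lambda\in\Theta$ we have
\[
\omega:=\sum_{\mu\in\Theta\setminus\{\lambda\}}|\mu-\lambda|^{-2}\ge c\log n,
\]
with an absolute constant $c>0$. Define $\phi\in\cL$ by $\phi(\lambda)=1$ and $\phi(\mu)=-\omega^{-1}|\mu-\lambda|^{-2}$ for $\mu\ne\lambda$. Then $\Vert\phi\Vert\ge1$ and $\Vert(A-\lambda)\phi\Vert^2=\omega^{-1}$. Hence $s_1\le(c\log n)^{-1/2}$ at all $d+1$ points of $\Theta$.

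Any set $\Sigma$ of $d$ points is at distance at least $\frac12$ from some point of $\Theta$. So the estimate $\dist(\lambda,\Sigma)\le Cs_1(\lambda)$ can hold for all $\lambda\in\C$ only if $C\ge\frac12\sqrt{c\log n}$. A basis satisfying \eqref{opt} for all complex $\lambda$, with $\Vert(A-\lambda)\phi_j\Vert$ in place of $|z_j-\lambda|$, would give this estimate for its Rayleigh quotients.
\end{example}

We shall see that $\mathcal{O}(d\log d)$ points suffice. Identify $\cL$ with $\C^d$, and set
\[
V(z)=\begin{pmatrix}H-z\\(B-H^*H)^{1/2}\end{pmatrix},\qquad M(z)=V(z)^*V(z)=B-\overline zH-zH^*+|z|^2.
\]
Then $\Vert V(z)\phi\Vert=\Vert(A-z)\phi\Vert$. Let $\Omega$ be a $d\times2d$ matrix of independent standard complex Gaussians, and let $\cZ$ be the set of zeros of $\det\Omega V(z)$. Almost surely these are the eigenvalues of a regular $d\times d$ linear pencil. They have the same law as the randomised Ritz values of \cite{shao}.

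The use of Jensen's formula to study zeros of Gaussian functions is standard (see \cite{sod}). The two lemmas below make it independent of the dimension. We write $\avg$ for the mean over the circle $z=re^{i\vartheta}$.

\begin{lemma}\label{det}
Suppose that $B>0$, and that $r>0$ differs from all the numbers $s_k=s_k(0)$. Then
\[
\nu:=\tfrac12\big(\avg\log\det M(z)-\log\det B\big)\ge\sum_k\log^+(r/s_k).
\]
\end{lemma}

\begin{proof}
For $\phi\in\cL$ we have $\Vert H\phi\Vert\le\Vert A\phi\Vert=\Vert B^{1/2}\phi\Vert$. By normality, also $\Vert H^*\phi\Vert\le\Vert A^*\phi\Vert=\Vert B^{1/2}\phi\Vert$. The Heinz--Kato inequality \cite{kato} then gives $|\langle H\phi,\psi\rangle|\le\Vert B^{1/4}\phi\Vert\Vert B^{1/4}\psi\Vert$. Thus $H=B^{1/4}KB^{1/4}$ with $\Vert K\Vert\le1$.

Put $w=r^{1/2}B^{1/4}(B+r^2)^{-1/2}$, so that $\Vert w\Vert^2<\frac12$. With $W_\vartheta=w(e^{-i\vartheta}K+e^{i\vartheta}K^*)w$ we have
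\[
\log\det M(z)=\log\det(B+r^2)-\sum_{l\ge1}\frac{\tr W_\vartheta^l}l.
\]
The mean of $\tr W_\vartheta^l$ is the sum of the traces $\tr(w^2K_1\cdots w^2K_l)$ in which half of the $K_i$ equal $K$ and half equal $K^*$. By H\"older's inequality each of these has modulus at most $\tr w^{2l}$, which is its value when $K=I$. Therefore
\[
\avg\log\det M(z)\ge\sum_k\avg\log(s_k^2+r^2-2rs_k\cos\vartheta)=2\sum_k\log\max\{s_k,r\}.
\]
Subtracting $\log\det B=2\sum_k\log s_k$ completes the proof.
\end{proof}

\begin{lemma}\label{ratio}
Let $U$ and $U'$ be $2d\times d$ isometries whose ranges have principal angles $\alpha_k$, and let $\tau=\sum_k\sin^2\alpha_k$. For $0<p<1$ we have
\[
\mathbb{E}\,\Big|\frac{\det\Omega U}{\det\Omega U'}\Big|^{2p}\le\frac{(1+\tau)^p}{1-p}.
\]
\end{lemma}

\begin{proof}
Realise $\Omega$ as the first $d$ rows of $W\tilde\Omega$, where $\tilde\Omega$ is a $(d+1)\times2d$ Gaussian matrix and $W$ is an independent Haar unitary. Let $N=\tilde\Omega U$ and $N'=\tilde\Omega U'$, and let $n,n'\in\C^{d+1}$ be unit normals to their ranges. With $\omega=W^*e_{d+1}$ we have
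\[
\Big|\frac{\det\Omega U}{\det\Omega U'}\Big|^2=\xi\,\Big|\frac{\langle\omega,n\rangle}{\langle\omega,n'\rangle}\Big|^2,\qquad\text{where}\quad\xi=\frac{\det N^*N}{\det N'^*N'}.
\]
Given $\tilde\Omega$, the last factor has the law of $|a+b\gamma_1/\gamma_0|^2$, where $|a|^2+|b|^2=1$ and $\gamma_0,\gamma_1$ are independent standard complex Gaussians. Its mean over $\gamma_1$ is at most $\max\{1,|\gamma_0|^{-2}\}$. Since $\mathbb{P}(|\gamma_0|^{-2}>t)\le1/t$, its $p$th moment is at most $1/(1-p)$. By Jensen's inequality it remains to show that $\mathbb{E}\xi=1+\tau$.

Using principal vectors, we may assume that $N'$ has columns $g_k$ and $N$ has columns $g_k\cos\alpha_k+h_k\sin\alpha_k$, where all the $g_k$ and $h_k$ are independent standard Gaussian vectors in $\C^{d+1}$. For $I\subset\{1,\dots,d\}$ write $g_I=\bigwedge_{k\in I}g_k$, and similarly $h_I$. Put
\[
p_I=\prod_{k\in I}\sin^2\alpha_k\prod_{k\notin I}\cos^2\alpha_k.
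\]
Expand $\det N^*N$ as the squared norm of an exterior product. The cross terms have mean zero, by the phase invariance of the $h_k$. Hence
\[
\mathbb{E}(\det N^*N\,|\,g_1,\dots,g_d)=\sum_Ip_I\,\mathbb{E}\big(\Vert g_{I^c}\wedge h_I\Vert^2\,|\,g_1,\dots,g_d\big)=\sum_Ip_I(|I|+1)!\,\Vert g_{I^c}\Vert^2.
\]
By the Gram--Schmidt process, $\det(N'^*N')/\Vert g_{I^c}\Vert^2$ is a product of independent Gamma variables with shapes $2,\dots,|I|+1$. Its reciprocal therefore has mean $1/|I|!$. Thus $\mathbb{E}\xi=\sum_Ip_I(|I|+1)=1+\tau$.
\end{proof}

\begin{theorem}\label{random}
Let $A$ be a normal operator, and let $\cL\subset\Dom(A)$ have dimension $d$.
\begin{enumerate}
\item[(i)] If $s_1(\lambda)=0$, then $\lambda\in\cZ$. Otherwise, for $r>0$ and $\ell=\sum_k\log^+(r/s_k(\lambda))$,
\[
\mathbb{P}\big(\dist(\lambda,\cZ)\ge r\big)\le e(1+2\ell)^2e^{-2\ell}.
\]
\item[(ii)] Let $\cZ^m$ be the union of $m$ independent copies of $\cZ$. With probability at least $1-2^{1-m}d$,
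\[
\dist(\lambda,\cZ^m)\le20\,s_1(\lambda)\quad\text{for all}\quad\lambda\in\C.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first statement holds because $V(\lambda)$ then has a kernel. For the second, replace $A$ by $A-\lambda$, so that $\lambda=0$ and $B>0$. By monotonicity in $r$ we may exclude finitely many radii. We may thus assume that Lemma \ref{det} applies, and that $M(z)>0$ on $|z|=r$. We may also assume that $\ell>0$, so that $\nu>0$.

Let $U(z)=V(z)M(z)^{-1/2}$, and let $\tau(z)$ be the quantity of Lemma \ref{ratio} for $U(0)$ and $U(z)$. Since $\sin^2\alpha\le-\log\cos^2\alpha$, we have
\[
\tau(z)\le\log\det M(z)-\log|\det U(0)^*V(z)|^2.
\]
The last determinant is a polynomial in $z$, equal to $\det B^{1/2}$ at zero. By subharmonicity, $\avg\tau\le2\nu$.

Put $\varrho(z)=|\det\Omega U(0)/\det\Omega U(z)|^2$. If $\det\Omega V(z)$ has no zero in $|z|<r$, then Jensen's formula gives $\avg\log\varrho=2\nu$, and hence $\avg\varrho^p\ge e^{2p\nu}$. By Markov's inequality and Lemma \ref{ratio}, this has probability at most
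\[
\frac{1+2\nu}{1-p}\,e^{-2p\nu}.
\]
The choice $p=2\nu/(1+2\nu)$ gives the bound $e(1+2\nu)^2e^{-2\nu}$. Finally, $\nu\ge\ell$ by Lemma \ref{det}, and $\min\{1,e(1+x)^2e^{-x}\}$ is non-increasing for $x\ge0$.

(ii) Fix $\varepsilon>0$ and put $s=\max\{s_1,\varepsilon\}$. Let $\Delta_\lambda$ be the open disc with centre $\lambda$ and radius $2s(\lambda)$. A unit vector $\phi\in\cL$ with $\Vert(A-\lambda)\phi\Vert=s_1(\lambda)$ satisfies $\Vert E(\Delta_\lambda)\phi\Vert^2\ge\frac34$. Hence $\tr PE(\Delta_\lambda)P\ge\frac34$, and a disjoint family of these discs has at most $2d$ members.

Choose $\lambda_1,\lambda_2,\dots$ in turn, each minimising $s$ over the closed set of points whose discs miss all those already chosen. The minima exist because $s(\lambda)\to\infty$ as $\lambda\to\infty$, and the process stops after at most $2d$ steps. Given $\lambda\in\C$, let $\Delta_{\lambda_i}$ be the first chosen disc which meets $\Delta_\lambda$. Then $s(\lambda_i)\le s(\lambda)$ and $|\lambda-\lambda_i|<4s(\lambda)$.

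Since $e(1+2\log16)^216^{-2}<\frac12$, part (i) shows that $\dist(\lambda_i,\cZ^m)\ge16s(\lambda_i)$ has probability at most $2^{-m}$. So, with probability at least $1-2^{1-m}d$, we have $\dist(\lambda,\cZ^m)\le20s(\lambda)$ for all $\lambda$. These events decrease as $\varepsilon\to0$, and the assertion follows.
\end{proof}

For $r=ts_1(\lambda)$ and $t\ge1$, part (i) bounds the probability by $e(1+2\log t)^2t^{-2}$. The power $t^{-2}$ cannot be improved: when $d=1$, $\lambda=H$ and $s_1(\lambda)>0$, the probability equals $(1+t^2)^{-1}$.

\begin{corollary}
Let $A$ be normal and $(\cL_n)\in\Lambda(A)$. Let $\cZ_n$ be the union of $\lceil\log_2(n^2\dim\cL_n)\rceil$ independent copies of $\cZ$ for $\cL_n$. Almost surely,
\[
\sigma(A)=\big\{\lambda\in\C:\text{there exist }\zeta_n\in\cZ_n\text{ with }\zeta_n\to\lambda\text{ and }s_1^{(n)}(\zeta_n)\to0\big\}.
\]
Moreover, almost surely the following holds for all large $n$. For every $\lambda\in\sigma(A)$ there is a $\zeta\in\cZ_n$ such that $|\zeta-\lambda|\le20s_1^{(n)}(\lambda)$, and any unit vector $\phi\in\cL_n$ minimising $\Vert(A-\zeta)\phi\Vert$ satisfies $\Vert(A-\lambda)\phi\Vert\le41s_1^{(n)}(\lambda)$. If $\lambda$ lies at distance $g>0$ from the rest of $\sigma(A)$, then also
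\[
|\langle A\phi,\phi\rangle-\lambda|\le\big(41s_1^{(n)}(\lambda)\big)^2/g.
\]
\end{corollary}

\begin{proof}
By the Borel--Cantelli lemma, the conclusion of Theorem \ref{random}(ii) almost surely holds for all large $n$. We have $s_1^{(n)}(\zeta)\le s_1^{(n)}(\lambda)+|\zeta-\lambda|$, which gives the bound on $\Vert(A-\lambda)\phi\Vert$. As in Theorem \ref{limit}, $s_1^{(n)}(\lambda)\to0$ for $\lambda\in\sigma(A)$, so $\sigma(A)$ is contained in the displayed set. The reverse inclusion follows from $\dist(\zeta,\sigma(A))\le s_1^{(n)}(\zeta)$. The last estimate is proved as in Corollary \ref{rates}.
\end{proof}

In contrast with \cite{str}, no condition is placed on the position of $\lambda$, and $\lambda$ is not confused with $\overline\lambda$. The corollary applies in particular to the bilateral shift with its natural trial spaces, for which every finite section has spectrum $\{0\}$.

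\end{document}
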